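\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{7pt}}
\newcommand{\Qqed}{\qquad\rule{1ex}{1ex}\medskip}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\CT}{\mathop{\rm CT}}
\newcommand{\ord}{\mathop{\rm ord}}

\begin{document}

\title{Residues of Motzkin and Ap\'ery numbers modulo large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, modulo every large prime $p$, the Motzkin numbers occupy
$p^{1-o(1)}$ residue classes, and that they occupy all $p$ classes for a
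positive proportion of primes. The same holds for the nonzero classes and
several related sequences, including the central trinomial coefficients and
the Delannoy and Ap\'ery numbers. Both results are unconditional. The main
tools are a two-variable form of Stepanov's method and a zero estimate along
the orbit of a recurrence.
\end{abstract}

\section{Introduction}

Write $\CT$ for the constant term of a Laurent polynomial in $w$. The
{\it central trinomial coefficients\/} and the {\it Motzkin numbers\/} are
$$
T_n=\CT\,(w+1+w^{-1})^n,\qquad M_n=\CT\,(1-w^2)(w+1+w^{-1})^n .
$$
Putting $a_n(r,s)=\sum_k\binom nk^r\binom{n+k}k^s$, we also have the {\it
central Delannoy numbers\/} $D_n=a_n(1,1)$ and the two kinds of {\it Ap\'ery
numbers\/} $A_n=a_n(2,1)$ and $A'_n=a_n(2,2)$. Deutsch and Sagan~\cite{ds}
found all of these sequences modulo 3, found $M_n$ modulo 2, and raised the
matter of other moduli. Eu, Liu, and Yeh~\cite{ely} proved that $M_n$ is
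never divisible by 8. Rowland and Yassawi~\cite{ry} showed how an automaton
decides which residues occur for any one prime power, and Kohen~\cite{koh}
gave a formula for the density of the $n$ with $p\mid M_n$.

Much less is known about which nonzero classes occur as the prime $p$ grows.
For the Catalan numbers, which obey a recurrence of first order, all of them
do; see Garaev, Luca, and Shparlinski~\cite{gls} and Burns~\cite{bur}. The
sequences above obey recurrences of second order. For the Ap\'ery numbers it is
shown in~\cite{gls} that each class is a {\it sum\/} of boundedly many terms.
For $T_n$, Rampersad and Shallit~\cite{rs} obtain every nonzero class under
hypotheses which include that some term is a primitive root. As far as we
know, the best lower bound for the number of classes which holds for all
primes has order $\sqrt p$. It comes from the fact that two consecutive ratios
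of terms nearly determine $n$ modulo $p$.

We will raise the exponent $1/2$ to $1-\ep$, for every $\ep>0$ and every large
prime (Theorem~\ref{classes}). We will also show that the Motzkin numbers miss
no class at all for a set of primes of positive lower density
(Theorem~\ref{complete}). We do not prove that this happens for all large
primes.

Lucas-type congruences reduce both questions to the size of the subgroup of
$\bbF_p^*$ generated by the terms. The difficulty is that a second-order
recurrence traces out only about $p$ points of the plane $\bbF_p^2$, and this
is the size of the error term in the usual estimates for character sums in two
variables. Instead we compare two facts about curves. After setting up
notation in the next section, we show in Section~\ref{orbit} that a curve
through these points has degree $\gg\sqrt p$. In Section~\ref{step} we show
that, if the terms lie in a subgroup of order $k$, then there is such a curve
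of degree about $\sqrt k$. Section~\ref{motz} contains the applications, and
we close with a conjecture.

The construction in Section~\ref{step} is an instance of Stepanov's method.
In one variable it was applied to subgroups by Heath-Brown and
Konyagin~\cite{hbk}, and Shkredov and Vyugin~\cite{sv} obtained exponents
tending to $1/2$ by using many shifts. To show that our auxiliary function is
nonzero, we adapt ideas from the zero estimates of Philippon~\cite{phi} and
Nesterenko~\cite{nes}.

\section{Recurrences of Ap\'ery type}

Let $\bbN=\{0,1,2,\ldots\}$. Consider positive integers $u_0=1,u_1,u_2,\ldots$
satisfying
\begin{equation}\label{rec}
(n+1)^\ka u_{n+1}=B(n)u_n-c\,n^\ka u_{n-1},\qquad n\in\bbN,
\end{equation}
where $\ka\ge1$ and $c\ne0$ are integers and $B\in\bbZ[x]$. We say that
$(u_n)$ is of {\it Ap\'ery type\/} if
\begin{enumerate}
\item[(i)] $B(x)=B_0\left(x^\ka+\frac\ka2x^{\ka-1}+\cdots\right)$ and $B(n)>0$
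for $n\in\bbN$,
\item[(ii)] the ratio of the roots $\alpha,\beta$ of $t^2-B_0t+c$ is not a
root of unity, and
\item[(iii)] $\ka$ is odd or $\alpha$ is irrational.
\end{enumerate}
The classical recurrences give five examples, in which
$U_n=\CT\,(w+3+w^{-1})^n$.
$$
\begin{array}{c|c|c|c|c}
u_n&\ka&B(x)&c&\mbox{larger root}\\ \hline
T_n&1&2x+1&-3&3\\
U_n&1&6x+3&5&5\\
D_n&1&6x+3&1&3+2\sqrt2\\
A_n&2&11x^2+11x+3&-1&(11+5\sqrt5)/2\\
A'_n&3&34x^3+51x^2+27x+5&1&17+12\sqrt2
\end{array}
$$

Let $\Gamma_p$ be the subgroup of $\bbF_p^*$ generated by the nonzero residues
among $u_0,\ldots,u_{p-1}$. Here is our main theorem.

\begin{thm}\label{main}
If $(u_n)$ is of Ap\'ery type and $\ep>0$, then $|\Gamma_p|\ge p^{1-\ep}$ for
all sufficiently large primes $p$.
\end{thm}

From now on $K$ is an algebraic closure of $\bbF_p$. Implied constants, and
the meaning of ``$p$ is large,'' may depend on the recurrence and on an integer
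$J\ge3$ which will be chosen in terms of $\ep$.

Running~(\ref{rec}) backwards leads to the rational functions $f_0=1$,
$f_1=y$, and
\begin{equation}\label{fj}
f_{j+1}=\frac{B(x-j)f_j-(x-j+1)^\ka f_{j-1}}{c\,(x-j)^\ka},\qquad j\ge1.
\end{equation}
They have degree at most one in $y$, and
\begin{equation}\label{val}
f_j(n,u_{n-1}/u_n)=u_{n-j}/u_n,\qquad 0\le j\le n.
\end{equation}
For $e\in\bbZ^J$ we put $f^e=f_1^{e_1}\cdots f_J^{e_J}$ and
$|e|=\sum_j|e_j|$.

\begin{lem}\label{flem}
The following hold over $\bbQ$, and over $K$ if $p$ is large (in terms of $j$
for the first part).
\begin{enumerate}
\item[(1)] For $j\ge2$, the function $f_j$ has a pole along the line $x=j-1$,
while $f_1,\ldots,f_{j-1}$ restrict on that line to polynomials of degree one
with distinct zeros.
\item[(2)] As polynomials in $y$, the functions $f_1,\ldots,f_J$ have degree
one and distinct zeros.
\item[(3)] If $e,e'\in\bbZ^J$ are linearly independent, then $f^e$ and
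$f^{e'}$ are algebraically independent.
\end{enumerate}
\end{lem}
\pf
The real sequences $(y_n)_{n\ge0}$ which satisfy~(\ref{rec}) for $n\ge1$ form
a plane. A nonzero one vanishes at most once. Indeed, if $c<0$ then all the
terms following a zero have the same sign. If $c>0$ then
$u_{n-1}y_n-u_ny_{n-1}$ has constant sign, so that $y_n/u_n$ is strictly
monotone or a nonzero constant. Thus the coordinates $y_n$ are pairwise
nonproportional linear functionals on this plane.

On the line $x=j-1$ we have $f_i=y_{j-1-i}$ for $0\le i<j$, where the solution
is normalized by $y_{j-1}=1$ and $y_{j-2}=y$. This gives the second half
of~(1). The numerator of $f_j$ in~(\ref{fj}) restricts to
$B(0)y_0-y_1\neq0$, which gives the first half. These statements amount to the
nonvanishing of finitely many rational numbers, so they persist modulo large
primes. Taking $j=J+1$ proves~(2).

For~(3), let $j\ge2$ be the largest index at which $e$ or $e'$ is nonzero, say
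$e_j\ne0$. Replacing $e'$ by $e_je'-e'_je$, we may assume $e'_j=0$. Then $f^e$
has a zero or pole along $x=j-1$, while $f^{e'}$ restricts to a nonconstant
function there. In a polynomial relation, the terms involving different powers
of $f^e$ would have different orders along this line, which is impossible.
\Qqed

\section{Curves through the orbit}\label{orbit}

A {\it form of bidegree $(a,b)$\/} is a nonzero polynomial $F(x;X,Y)$ of degree
$a$ in $x$ which is homogeneous of degree $b$ in $X,Y$. Its {\it content\/} is
the greatest common divisor of its coefficients in $K[x]$, and it is {\it
primitive\/} if the content is 1. We identify primitive forms which differ by a
scalar. By B\'ezout's theorem on ${\mathbb P}^1\times{\mathbb P}^1$, coprime
forms of bidegrees $(a,b)$ and $(a',b')$ have at most $ab'+a'b$ common zeros.

Let $v_n=(u_{n-1},u_n)$, regarded as a column vector, and let
$$
L(x)=\begin{pmatrix}0&(x+1)^\ka\\-cx^\ka&B(x)\end{pmatrix},
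\qquad \det L(x)=cx^\ka(x+1)^\ka .
$$
Then $L(n)v_n=(n+1)^\ka v_{n+1}$. So for $p\nmid c$ the vectors
$v_1,\ldots,v_{p-1}$ are nonzero modulo $p$. We call the points $O_n=(n;v_n)$,
$1\le n<p$, the {\it orbit}. The goal of this section is the following zero
estimate.

\begin{prop}\label{zero}
Let $p$ be large. If a form over $K$ with both degrees at most $\Delta$
vanishes on the orbit, then $\Delta\gg\sqrt p$.
\end{prop}

Define $\sigma F(x;v)=F(x+1;L(x)v)$. For primitive $F$, let $\tau F$ be
$\sigma F$ divided by its content. Since $\sigma$ is an automorphism of
$K(x)[X,Y]$, the map $\tau$ is multiplicative and permutes the irreducible
primitive forms. It preserves $b$ and raises $a$ by at most $\ka b$. The
content of $\sigma F$ can vanish only at $x=0,-1$. Therefore
\begin{equation}\label{shift}
\tau F(O_n)=0\iff F(O_{n+1})=0,\qquad 1\le n\le p-2.
\end{equation}
We first show that $\tau$ does make degrees grow.

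\begin{lem}\label{grow}
Let $G$ be a squarefree primitive form of bidegree $(a,b)$, where $8\le b<p$,
and let $1\le j<p$. Then the degree of $\tau^jG$ in $x$ is at least
$\ka(j/2-2)b-28\ka a$.
\end{lem}
\pf
We have $\sigma^jG(x;v)=G(x+j;L_j(x)v)$ with $L_j(x)=L(x+j-1)\cdots L(x)$. The
coefficient of $x^\ka$ in $L(x)$ is an invertible matrix, so $\sigma^jG$ has
degree exactly $a+\ka jb$ in $x$. Its content can vanish only at the zeros
$x=-i$, $0\le i\le j$, of $\det L_j$. For $i=0$ and $i=j$ the determinant
vanishes to order $\ka$. Composing with the adjugate of $L_j$ shows that the
content vanishes there to order at most $\ka b$.

Now let $0<i<j$ and $t=x+i$, so that $\det L_j$ has order $2\ka$ in $t$. The
matrices $L(-2),\ldots,L(-i)$ are invertible, the image of $L(-1)$ is spanned
by $(0,1)$, and $L(0)$ sends $(0,1)$ to $v_1$. Hence the image of $L_j(-i)$ is
the line spanned by $v_{j-i}$. Over the local ring at $t=0$ we can therefore
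write $L_j=N\,{\rm diag}(1,t^{2\ka})N'$, where $N,N'$ are invertible and the
first column of $N$ reduces to a multiple of $v_{j-i}$. Expand
$$
G\bigl(x+j;N(\xi,\zeta)\bigr)=\sum_h g_h(t)\,\xi^{b-h}\zeta^h ,
$$
and let $\mu_n$ be the multiplicity of the curve $G=0$ at $O_n$. Then
$\mu_{j-i}=\min_h(\ord g_h+h)$. The order of the content at $t=0$ is
$\min_h(\ord g_h+2\ka h)$, which is at most $2\ka\mu_{j-i}$. Thus the degree
of $\tau^jG$ is at least
\begin{equation}\label{low}
a+\ka jb-2\ka b-2\ka(\mu_1+\cdots+\mu_{j-1}).
\end{equation}

The discriminant of $G$ with respect to $X,Y$ is nonzero, because $G$ is
squarefree and $b<p$. It has degree at most $2a(b-1)$ and vanishes at $x=n$ to
order at least $\mu_n(\mu_n-1)$. If $\mu_n>b/4$ then $\mu_n-1\ge(b-1)/7$, so
the $\mu_n$ exceeding $b/4$ have sum at most $14a$. Hence
$\mu_1+\cdots+\mu_{j-1}\le jb/4+14a$, and~(\ref{low}) gives the lemma.
\Qqed

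\begin{lem}\label{inv}
If $p$ is large, then no squarefree primitive form $G$ with $\tau G=G$ and with
both degrees at most $\sqrt p$ vanishes at a point of the orbit.
\end{lem}
\pf
Suppose that $G$ is such a form, of bidegree $(a,b)$. By~(\ref{shift}) it
vanishes on the whole orbit. Lemma~\ref{grow} with $j=p-1$ shows that $b\le7$.

Next we bound $a$. The content of $\sigma G$ has degree $\ka b$, so
\begin{equation}\label{eig}
\sigma G=\lambda\,x^{\ka b-e}(x+1)^eG
\end{equation}
for some $\lambda\in K^*$ and $0\le e\le\ka b$. Choose constant coordinates
$\xi,\zeta$ in which $L(x)=x^\ka{\rm diag}(\alpha,\beta)+x^{\ka-1}L'+\cdots$.
Comparing traces and determinants, and using~(i), we find that the diagonal
entries of $L'$ are $\ka\alpha/2$ and $\ka\beta/2$. Write
$G=x^aG_0+x^{a-1}G_1+\cdots$. By~(ii), the elements $\alpha^i\beta^{b-i}$ of
$K$ are distinct for large $p$. So the leading terms of~(\ref{eig}) force $G_0$
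to be a monomial $\xi^i\zeta^{b-i}$, with $\lambda=\alpha^i\beta^{b-i}$. In the
coefficient of $x^{a+\ka b-1}\xi^i\zeta^{b-i}$ the contributions of $G_1$
cancel, leaving
\begin{equation}\label{deg}
2a+\ka b=2e\quad\mbox{in $K$.}
\end{equation}
As $a\le\sqrt p$, this holds in $\bbZ$, and so $a\le4\ka$.

Only finitely many bidegrees remain. For each of them, vanishing at
$O_1,O_2,\ldots$ is a system of linear equations with integer coefficients. If
it has no nonzero solution over $\bbQ$, then a finite subsystem has none modulo
any large prime. So it suffices to show that no form over $\bbQ$ vanishes at
$O_n$ for all $n\ge1$.

Suppose one does. Then the irreducible primitive forms over $\bbQ$ which vanish
at infinitely many $O_n$ make up a nonempty finite set. This set is permuted by
$\tau$, since in characteristic zero~(\ref{shift}) holds for all $n\ge1$. Take
a cycle of the permutation, of length $\pi$. Each of its members vanishes at
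$O_n$ for all $n$ in an arithmetic progression of difference $\pi$, and these
progressions cover all residues. By Hilbert's irreducibility theorem each
member is linear in $X,Y$. Thus there are $\rho_i\in\bbQ(x)$, indexed modulo
$\pi$, such that $u_n/u_{n-1}=\rho_n(n)$ for large $n$. They satisfy
$$
(x+1)^\ka\rho_{i+1}(x+1)=B(x)-cx^\ka/\rho_i(x).
$$
The values $\rho_i(\infty)$ form a periodic orbit of $z\mapsto B_0-c/z$.
By~(ii) they all equal one fixed point, say $\alpha$. The differences
$\delta_i=\rho_{i+1}-\rho_i$ obey
$$
\delta_{i+1}(x+1)=\frac{c\,x^\ka}{(x+1)^\ka\rho_i(x)\rho_{i+1}(x)}\,\delta_i(x),
$$
so each step multiplies the leading coefficient at infinity by $\beta/\alpha$.
Since $(\beta/\alpha)^\pi\ne1$, all $\delta_i$ vanish. We conclude that
$\alpha$ is rational and that there is a $\tau$-invariant form with $b=1$. The
derivation of~(\ref{deg}) is valid in characteristic zero, and it shows that
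$\ka$ is even. This contradicts~(iii).
\Qqed

We can now prove Proposition~\ref{zero}. Assume $\Delta\le\sqrt p$. Discarding
factors, we may take our form to be $F=F_0(x)F_1\cdots F_r$, where
$F_1,\ldots,F_r$ are distinct irreducible primitive forms, each vanishing
somewhere on the orbit. By Lemma~\ref{inv} they contain no cycle of $\tau$. So
they split into maximal chains
$$
C,\ \tau C,\ \ldots,\ \tau^{t-1}C,\qquad\mbox{where $\tau^tC\nmid F$.}
$$
Consider one chain. Let $b$ be the common degree of its members in $X,Y$, and
let $a$ be the {\it sum\/} of their degrees in $x$. We claim that
\begin{equation}\label{chain}
t^2b\ll a+tb.
\end{equation}
This is clear if $t<16$. Otherwise put $j=\lfloor t/2\rfloor$ and apply
Lemma~\ref{grow} to the product $G$ of the first $j$ members. Then $\tau^jG$ is
the product of the next $j$ members, so $(j/2-2)jb\le29a$, which
gives~(\ref{chain}).

Some member of the chain has degree at most $a/t$ in $x$. Hence $\tau^tC$ has
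degree at most $a/t+\ka tb$ in $x$, and it has at most $\Delta(a/t+\ka tb+b)$
zeros in common with $F$. If $n>\Delta$ and $\tau^iC$ vanishes at $O_n$, where
$0\le i<t$, then $O_{n-t+i}$ is one of these common zeros by~(\ref{shift}). So
the number of $n>\Delta$ for which $O_n$ lies on some member of the chain is at
most
$$
\Delta(a+\ka t^2b+tb)\ll\Delta(a+tb).
$$
Summed over all chains, both $a$ and $tb$ total at most $\Delta$. At most
$2\Delta$ indices have $n\le\Delta$ or $F_0(n)=0$. Therefore
$p-1\ll\Delta^2$.
\Qqed

\section{Curves through the points of a subgroup}\label{step}

We will quote three facts from commutative algebra, all valid in any
characteristic. In the first two, $Z\subset K^m$ is an irreducible variety of
codimension $s\ge1$ and $\fp$ is its prime ideal in the polynomial ring $R$.
\begin{enumerate}
\item[(A)] If $I$ is generated by polynomials of degree at most $\Delta$ and
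$Z$ is a component of its zero set, then
${\rm length}(R_\fp/IR_\fp)\cdot\deg Z\le\Delta^s$. This is the refined
B\'ezout theorem~\cite[Section 12.3]{ful}, applied to $s$ general linear
combinations of the generators.
\item[(B)] Some nonzero polynomial of degree at most $m(\deg Z)^{1/s}+1$
vanishes on $Z$. This follows by counting dimensions from Chardin's
theorem~\cite{cha} that the polynomials of degree at most $t$ restrict to a
space of dimension at most $\binom{t+m-s}{m-s}\deg Z$ on $Z$.
\item[(C)] If a nonzero polynomial of degree $\Delta$ has multiplicity at least
$2r$ at every point of a finite subset of $K^2$, then a nonzero polynomial of
degree at most $\Delta/r$ vanishes on that set. This follows from the
containment $I^{(2r)}\subseteq I^r$ of Hochster and Huneke~\cite{hh}, for the
homogeneous ideal $I$ of the points.
\end{enumerate}

Put $q=\prod_{i=1}^{J-1}(x-i)^\ka$, so that $qf_1,\ldots,qf_J$ are polynomials.
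Let $\Pi=q\prod_{j=1}^J(qf_j)$, and let $C_0$ be a bound for its degree which
is independent of $p$. For $\partial=\partial_x$ or $\partial_y$, each
$\Pi\,\partial f_j/f_j$ is a polynomial of degree less than $C_0$.

The next proposition supplies about $k^2$ independent functions, where $k$ is
to be the order of a subgroup.

\begin{prop}\label{indep}
There is a constant $\delta>0$ with the following property. Let $p$ be large,
and let $k,E$ be positive integers with $E\le\delta k^{2/J}$ and
$kE\le\delta p$. Then the functions $f^{ke}$ with $e\in\bbN^J$ and $|e|\le E$
are linearly independent over $K$.
\end{prop}
\pf
Since $E\ge1$, we can make $k$ as large as we like by decreasing $\delta$. Let
$R=K[x,y,z_1,\ldots,z_J]$, and let $\Omega\subset K^{J+2}$ be the open set on
which $\Pi z_1\cdots z_J\neq0$. It is the disjoint union of the irreducible
surfaces
$$
S_\eta=\{z_j=\eta_jf_j^k\mbox{ for all $j$}\}\cap\Omega,\qquad\eta\in(K^*)^J.
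$$
Write $S$ for the one with $\eta=(1,\ldots,1)$. For $\partial=\partial_x$ and
$\partial_y$, consider the derivation
$$
\Pi\,\partial+k\sum_j\frac{\Pi\,\partial f_j}{f_j}\,z_j\,\partial_{z_j}
$$
of $R$. We call these two derivations $d_x$ and $d_y$. They raise degrees by at
most $C_0$, and on each $S_\eta$ they act as $\Pi\partial_x$ and
$\Pi\partial_y$.

If the proposition fails, then a nonzero element of $R$ of degree at most $E$
vanishes on $S$. Among all such elements take those of least degree $E_1$.
Among these choose
$$
\Phi=\sum_{e\in\cA}\Phi_e(x,y)z^e,\qquad\Phi_e\ne0,
$$
with $|\cA|$ minimal. Put $h=(8J+16)^J$.

{\it Step 1: we have $E_1>C_0Jh$.} If not, then $\sum_e\Phi_ef^{ke}=0$ is a
relation with boundedly many terms, whose coefficients have degree at most some
constant $N$. Divide it by one term $\Phi_{e'}f^{ke'}$ and apply $\partial_y$.
For $e\neq e'$ pick $j$ with $e_j\ne e'_j$. By Lemma~\ref{flem}~(2), the order
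of $\Phi_ef^{k(e-e')}/\Phi_{e'}$ at the zero of $f_j$ differs from
$k(e_j-e'_j)$ by at most $N$. If $k>N$, this order is nonzero and less than $p$
in absolute value, so the derivative is nonzero. After clearing denominators we
have a relation with one term fewer, whose coefficients are nonzero and of
degree at most $2N+C_0$. For large $k$ we can repeat this until one term is
left, which is absurd.

{\it Step 2: a stable component.} Let $I_t$ be the ideal generated by the
images of $\Phi$ under all words of length at most $t$ in $d_x,d_y$. It
vanishes on $S$. For $t\le Jh$ its generators have degree at most $2E_1$, by
Step~1. The largest dimension of a component of the zero set of $I_t$
containing $S$ is a nonincreasing function of $t$ with values in
$\{2,\ldots,J+1\}$. So it agrees at two consecutive members $t,t+h$ of the list
$0,h,\ldots,Jh$. Hence the zero sets of $I_t$ and $I_{t+h}$ have a common
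component $Z\supseteq S$. Let $\fp$ be its ideal and $s\le J$ its codimension.
By~(A),
\begin{equation}\label{bez}
{\rm length}(R_\fp/I_tR_\fp)\cdot\deg Z\le(2E_1)^s .
\end{equation}

We claim that $\fp$ is stable under $d_x$ and $d_y$. Otherwise $dg\notin\fp$
for some $g\in\fp$ and $d\in\{d_x,d_y\}$. By the Leibniz rule, the sets
$$
Q_i=\{\psi\in R_\fp\ :\ \psi,\,d\psi,\ldots,d^i\psi\in\fp R_\fp\},
\qquad 0\le i\le h,
$$
are proper ideals. They contain $I_t$ because $I_{t+h}\subseteq\fp$. They
decrease strictly because $g^i\in Q_{i-1}\setminus Q_i$ for $1\le i\le h<p$.
So the length in~(\ref{bez}) exceeds $h$. Now~(B) gives a nonzero polynomial
vanishing on $Z$, and hence on $S$, whose degree is at most
$$
2(J+2)E_1h^{-1/J}+1=E_1/4+1<E_1 .
$$
This contradicts the choice of $E_1$.

{\it Step 3: identifying $Z$.} Take a point of $Z\cap\Omega$, say on $S_\eta$.
By Step~2, all partial derivatives of $\sum_e\eta^e\Phi_ef^{ke}$ vanish at that
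point. Multiplying this function by $q^{kE}$ gives a polynomial of degree at
most $E+C_0kE<p$. So the function is zero. Comparing it with the relation given
by $\Phi$, and using the minimality of $|\cA|$, we see that $\eta^e$ is the
same for all $e\in\cA$. Conversely, if $\eta$ has this property, then $\Phi$
vanishes on $S_\eta$, and so does $I_t$.

Let $\Lambda\subseteq\bbZ^J$ be the saturation of the lattice spanned by the
differences of elements of $\cA$. The $\eta$ just described form an algebraic
group whose identity component is the subtorus annihilated by $\Lambda$. Since
$Z$ is a component containing $S$, it follows that
$$
Z\cap\Omega=\{z^e=f^{ke}\mbox{ for all }e\in\Lambda\}\cap\Omega ,
$$
and that $\Lambda$ has rank $s$.

{\it Step 4: the contradiction.} Suppose that $s=1$, and let $e$ generate
$\Lambda$. Then $\Phi$ gives a relation $\sum_i\Psi_i\,(f^{ke})^i=0$ in which
$\deg\Psi_i\le E<k$. At the zero of an $f_j$ with $e_j\neq0$, the nonzero terms
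have distinct orders. This is impossible.

So $s\ge2$. Choose $s-2$ coordinates onto which $\Lambda$ projects with rank
$s-2$, and let $\Sigma$ be the set of the other $J-s+2$ coordinates. Then
$\Lambda\cap\bbZ^\Sigma$ has a basis of two vectors $e,e'$. Give general values
to the $z_j$ with $j\in\Sigma$. This defines a linear space of codimension
$\dim Z$. Its points on $Z\cap\Omega$ lie over the solutions $(x,y)$ of
$$
(f^e)^k=z^e,\qquad(f^{e'})^k=z^{e'},\qquad\Pi\ne0,
$$
and over each solution there is a finite nonempty set of them. By
Lemma~\ref{flem}~(3), the map $(f^e,f^{e'})$ is dominant. So each of the $k^2$
choices of $k$th roots contributes a finite nonempty set of solutions. Thus the
linear space meets $Z$ in at least $k^2$ isolated points, and~(\ref{bez}) gives
$$
k^2\le\deg Z\le(2E)^J\le(2\delta)^Jk^2 .
$$
This is false when $\delta<1/2$.
\Qqed

We are ready to prove Theorem~\ref{main}. Assume $\ep<1$ and fix $J>4/\ep$.
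Suppose that $p$ is large and $|\Gamma_p|<p^{1-\ep}$. Let $k$ be a multiple of
$|\Gamma_p|$ between $p^{1-\ep}$ and $2p^{1-\ep}$, and let
$E=\lfloor\delta k^{2/J}\rfloor$. Then $kE=o(p)$, so Proposition~\ref{indep}
provides $\binom{E+J}{J}\gg k^2$ independent functions $f^{ke}$.

By induction on $i+j$ we have
$$
\partial_x^i\partial_y^jf^{ke}=\Pi^{-i-j}\,W_{i,j,e}\,f^{ke},
$$
where $W_{i,j,e}$ is a polynomial of degree at most $C_0(i+j)$. Let $r$ be a
positive integer, and ask for scalars $\lambda_e$ such that
\begin{equation}\label{cond}
\sum_e\lambda_eW_{i,j,e}=0\qquad\mbox{whenever $i+j<2r$.}
\end{equation}
These are $O(r^4)$ linear conditions. So they have a nonzero solution for some
$r$ with $\sqrt k\ll r\le\sqrt k$. Then
$$
\Psi=q^{kE}\sum_e\lambda_ef^{ke}
$$
is a nonzero polynomial of degree at most $C_0kE$.

Let $1\le n<p$, and suppose that $p\nmid u_n$ and that $\Pi$ does not vanish at
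the point $(n,u_{n-1}/u_n)$. Then $n\ge J$, and by~(\ref{val}) the values of
$f_1,\ldots,f_J$ at this point lie in $\Gamma_p$. So every $f^{ke}$ takes the
value 1 there. By~(\ref{cond}), all derivatives of $\Psi$ of order less than
$2r$ vanish at the point. Since $2r<p$, the multiplicity of $\Psi$ there is at
least $2r$.

By~(C), all these points lie on a curve of degree $O(kE/r)$. Multiply its
equation by $\Pi$, put $y=X/Y$, clear denominators, and multiply by $Y$. The
result is a form which vanishes on the whole orbit and has both degrees
$$
O(k^{1/2+2/J})=O(p^{(1-\ep^2)/2}).
$$
This contradicts Proposition~\ref{zero}.
\Qqed

\section{Motzkin numbers and related sequences}\label{motz}

Each of the five sequences in our table has the {\it Lucas property\/}
$$
u_{pm+d}\equiv u_mu_d\pmod p,\qquad 0\le d<p.
$$
For $a_n(r,s)$ see McIntosh~\cite{mci}. For $T_n$ and $U_n$ it follows on
taking constant terms in
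\begin{equation}\label{frob}
(w+s+w^{-1})^{pm+d}\equiv(w^p+s+w^{-p})^m(w+s+w^{-1})^d\pmod p.
\end{equation}

Deutsch and Sagan study three companions of $M_n$: the Motzkin prefix numbers
$P_n$, the Riordan numbers $\gamma_n$, and the numbers $H_n$ of hex trees. The
last of these count Motzkin paths with three kinds of level step. They have the
standard expressions
\begin{gather*}
P_n=\CT\,(1+w)(w+1+w^{-1})^n,\qquad\gamma_n=\CT\,(1-w)(w+1+w^{-1})^n,\\
H_n=\CT\,(1-w^2)(w+3+w^{-1})^n .
\end{gather*}
For $p\ge3$, the case $d=0$ of~(\ref{frob}) gives
\begin{equation}\label{sub}
M_{pm}\equiv P_{pm}\equiv\gamma_{pm}\equiv T_m,\qquad H_{pm}\equiv U_m\pmod p .
\end{equation}

\begin{thm}\label{classes}
Let $\ep>0$ and let $p$ be a sufficiently large prime. Then each of the
sequences
$$
M_n,\ P_n,\ \gamma_n,\ H_n,\ T_n,\ U_n,\ D_n,\ A_n,\ A'_n
$$
falls infinitely often into each of at least $p^{1-\ep}$ residue classes
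modulo $p$.
\end{thm}
\pf
Let $(u_n)$ be one of the last five sequences. Any element of $\Gamma_p$ is a
product of terms $u_d$ with $d<p$. By the Lucas property, it is the residue of
$u_n$ whenever the base $p$ digits of $n$ are these $d$ together with any number
of zeros. Now apply Theorem~\ref{main}, and use~(\ref{sub}) for the first four
sequences.
\Qqed

Our second application does not use Theorem~\ref{main}. It follows the outline
of Hooley's conditional proof of Artin's conjecture~\cite{hoo}, with the
Riemann hypothesis replaced by the next lemma. The counting in the lemma is
that of Gallagher's larger sieve~\cite{gal}.

\begin{lem}\label{index}
For each of the five sequences in the table, the index of $\Gamma_p$ in
$\bbF_p^*$ is less than $(\log x)^6$ for all but $O(x/\log^2x)$ primes
$p\le x$.
\end{lem}
\pf
Let $(y_n)$ be the solution of~(\ref{rec}) for $n\ge1$ with $y_0=0$ and
$y_1=1$. Then
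$$
u_{n-1}y_n-u_ny_{n-1}=c^{n-1}/n^\ka .
$$
Put $\ell_n={\rm lcm}(1,\ldots,n)=e^{n+o(n)}$. We have
$60\,\ell_n^\ka y_n\in\bbZ$. For $\ka=1$ this follows from the identity
$y_n=\sum_{m=1}^nu_{m-1}u_{n-m}/m$, and for $\ka=2,3$ it is Ap\'ery's
theorem~\cite{vdp}. So $\gcd(u_{n-1},u_n)$ divides $60\,c^{n-1}\ell_n^\ka$.

In this proof $J=\lceil\log_2x\rceil+1$, and implied constants do not depend on
$J$. Choose $n$ between $J^3$ and $5J^3$, taking it to be a power of $|c|$ when
$|c|$ is 3 or 5. By the Lucas property $u_n$ is prime to $c$. Also
$u_n=\alpha^{n+o(n)}$, where the larger root $\alpha$ exceeds $e^\ka$ in every
row of the table. Hence the denominator of $u_{n-1}/u_n$ in lowest terms is at
least $e^{\theta n}$, for a constant $\theta>0$ and large $x$.

For $I\subseteq\{1,\ldots,J\}$ consider the integer
$$
N_I=u_n^{J-|I|}\prod_{j\in I}u_{n-j}=e^{O(J^4)} .
$$
We claim that these $2^J$ integers are distinct. If $N_I=N_{I'}$ with
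$I\ne I'$, then by~(\ref{val}) the number $u_{n-1}/u_n$ is a root of
$\prod_{j\in I}f_j(n,y)-\prod_{j\in I'}f_j(n,y)$. This polynomial in $y$ is
nonzero by Lemma~\ref{flem}~(1). After clearing denominators, its coefficients
are integers of size $e^{O(J^2\log n)}$. So the denominator of any rational
root has at most that size, which is a contradiction for large $x$.

For all but $O(J^4)$ primes, every $N_I$ reduces to an element of $\Gamma_p$.
Suppose that $p\le x$ is one of the remaining primes and that its index is at
least $V=(\log x)^6$. By the Cauchy--Schwarz inequality, $p$ divides
$N_I-N_{I'}$ for at least $4^JV/x-2^J\ge4^JV/(2x)$ ordered pairs $I\ne I'$.
Each difference has $O(J^4)$ prime factors. So there are $O(xJ^4/V)$ such
primes.
\Qqed

\begin{thm}\label{complete}
For each of the nine sequences in Theorem~\ref{classes}, there is a set of
primes of positive lower density modulo which the sequence attains every
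nonzero residue. In particular, the Motzkin numbers attain all $p$ residues for
a positive proportion of primes $p$.
\end{thm}
\pf
For the first statement it suffices to show that $\Gamma_p=\bbF_p^*$ for a
positive proportion of primes, for each sequence in the table. In each case
$u_1$ or $u_2$ is a prime $g\in\{3,5\}$. Let $z$ be a large constant, let
$t=(\log x)^{1/5}$, and let $\cal Q$ be the set of primes in
$(5,z]\cup[t,t^{30}]$. Consider the primes $p\le x$ such that
$p\equiv17\pmod{60}$ and $p-1$ has no prime factor in $\cal Q$. By the
fundamental lemma of the sieve and the Bombieri--Vinogradov
theorem~\cite{fi}, their number is
\begin{equation}\label{sieve}
(1+o(1))\,\frac{\pi(x)}{16}\prod_{\ell\in\cal Q}\left(1-\frac1{\ell-1}\right)
\gg\frac{\pi(x)}{\log z},
\end{equation}
with an absolute implied constant. By Lemma~\ref{index}, the index of
$\Gamma_p$ is less than $t^{30}$ for all but $o(\pi(x))$ of them.

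Take such a $p$, and suppose that a prime $\ell$ divides the index. Then
$\ell\ne2$, since $g$ is a quadratic nonresidue, and $\ell\ne3,5$, since
$\ell\mid p-1$. So $z<\ell<t$. Moreover $p$ splits completely in
$F=\bbQ(e^{2\pi i/\ell},g^{1/\ell})$. This field has degree $\ell(\ell-1)$, and
its discriminant satisfies $\log|d_F|\ll\ell^2\log\ell$. Lagarias, Montgomery,
and Odlyzko~\cite[Theorem 1.4]{lmo} proved that $O(\pi(x)/[F:\bbQ])$ primes up
to $x$ split completely in a Galois field $F$, provided that $\log x$ exceeds a
suitable absolute constant times $\log^2|d_F|$. This condition holds for
$\ell<t$. Summing over $\ell$, we lose $O(\pi(x)/z)$ primes. For large $z$ this
is less than half of~(\ref{sieve}), which proves the first statement.

It remains to find a Motzkin number divisible by $p$, for $p\ge5$. The constant
term formulas give $2M_n=3T_n+2T_{n+1}-T_{n+2}$. Modulo $p$ we have
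$3T_{p-2}\equiv-T_{p-1}$ by~(\ref{rec}). We also have
$T_{p-1}\equiv(-3)^{(p-1)/2}$, because the generating function
$(1-2w-3w^2)^{-1/2}$ is congruent to $(1-2w-3w^2)^{(p-1)/2}$ modulo $p$ and
$w^p$. So the Lucas property yields
$$
2M_{p^2-2}\equiv3T_{p-2}T_{p-1}+2T_{p-1}^2-1\equiv T_{p-1}^2-1\equiv0\pmod p .
\Qqed
$$

\section{A remark and a conjecture}

Condition~(iii) was needed only in the last lines of the proof of
Lemma~\ref{inv}. So Theorem~\ref{main} holds whenever (i) and (ii) are satisfied
and $u_n/u_{n-1}$ is not eventually a rational function of $n$.

Theorems~\ref{main} and~\ref{complete} both support the following expectation.

\begin{conj}
For each of $T_n$, $U_n$, $D_n$, $A_n$, and $A'_n$ we have $\Gamma_p=\bbF_p^*$
for all but finitely many primes $p$. Consequently, the Motzkin numbers have no
forbidden residue modulo any large prime.
\end{conj}

Theorem~\ref{main} shows that the index of $\Gamma_p$ is $p^{o(1)}$. The method
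does not appear able to exclude a small index such as 2. Any $p$ points of the
plane lie on a curve of degree about $\sqrt{2p}$, so Proposition~\ref{zero} is
already sharp up to a constant, while the construction of Section~\ref{step}
loses an unbounded factor.

\end{document}
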